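# Existence and uniqueness of spectral R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latyntsev's theorem says that the representations of a factorisation bialgebra admit a braiding if and only if the bialgebra has a spectral R-matrix. It does not say when these exist. We classify the braidings of a strong factorisation bialgebra by their restrictions to any subcoalgebra that detects the centre. When the centre is trivial and there is a vacuum, a braiding always exists. On the Ran space it is unique and symmetric. We prove corresponding results for vertex bialgebras. We also extend Drinfeld's theorem on the universal R-matrix of the Yangian to all finite-dimensional Lie algebras with trivial centre.

## 1. Introduction

### 1.1. Previous results

The main theorem of Latyntsev [La, §2.4] is the criterion just stated. Without spectral parameters, braidings and R-matrices are known to correspond bijectively for bimonads (Bruguières–Virelizier [BV, Thm. 8.5]) and in the duoidal setting (Zorman [Z]). These results translate one structure into the other, but produce neither.

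Existence is known in particular families.

- Drinfeld [Dr, Thm. 3] treated Yangians of semisimple Lie algebras by a cohomological method. Gautam, Toledano Laredo and Wendlandt [GTW] gave a constructive proof.
- Etingof and Kazhdan [EK3] treated quantum groups constructed from a given solution of the Yang–Baxter equation.
- Abedin and Niu [AN] treated Yangians of cotangent Lie algebras and their twists.

The closest general result I know is due to Etingof–Kazhdan [EK5] and Li [Li]: a nondegenerate S-local vertex algebra $H$ carries a unique unitary Yang–Baxter operator on $H\otimes H$. For a bialgebra, such an operator does not by itself braid the comodules. One needs it to be *inner*. Proving innerness is the main step of this paper.

### 1.2. Setting

For a coalgebra $E$, write $(E^*,*)$ for its convolution algebra. Given coalgebra maps $f,g:E\to F$, an *intertwiner* $r:f\Rightarrow g$ is an element $r\in E^*$ with $r*f=g*r$, that is,
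$$r(x_{(1)})f(x_{(2)})=g(x_{(1)})r(x_{(2)}).$$
Intertwiners compose by convolution. A functional is *central* if it is an intertwiner $\mathrm{id}\Rightarrow\mathrm{id}$. A self-intertwiner of an injective map is central. A coalgebra over a field is *centreless* if its only central functionals are the multiples of the counit $\epsilon$.

Let $C'\subset C$ be a subcoalgebra over a Noetherian ring. Call $(C,C')$ *admissible* if:

- $C'$ and $C/C'$ are projective;
- over every residue field $\kappa(\mathfrak p)$, a central functional on $C$ that vanishes on $C'$ is zero.

Let $\mathcal Y$ be a classical braided factorisation space [La, §2.2], locally of finite type over a field $k$. Thus we have an associative correspondence $\mathcal Y\times\mathcal Y\leftarrow\mathcal Y_2\to\mathcal Y$, and an automorphism $\sigma$ of $\mathcal Y_2$ that exchanges the inputs and satisfies the hexagon identities. "Points" are $S$-points, with $S$ affine of finite type. We write a point of $\mathcal Y_2$ as $c:(y_1,y_2)\to y$. The basic example is the Ran space with disjoint union.

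A *factorisation bialgebra* $H$ consists of $\mathcal O(S)$-coalgebras $H_y$ and associative coalgebra maps
$$m_c:H_{y_1}\otimes H_{y_2}\to H_y.$$
Here and below, all families are compatible with base change. We call $H$ *strong* if the $m_c$ are isomorphisms. Put $m_c^{\rm op}(a\otimes b)=m_{\sigma c}(b\otimes a)$.

A *braiding* on $H$-comodules is a family of $\mathcal O(S)$-linear natural isomorphisms between the corestriction functors along $m_c$ and $m_c^{\rm op}$, satisfying the hexagon identities. A *spectral R-matrix* is a family of invertible intertwiners $r_c:m_c\Rightarrow m_c^{\rm op}$ such that
$$r\circ(m\otimes1)=r_{13}*r_{23},\qquad r\circ(1\otimes m)=r_{13}*r_{12}\tag{1}$$
at every point of the triple correspondence.

Given subcoalgebras $H'_y\subset H_y$, a *partial R-matrix* is a family of invertible intertwiners $m_c\Rightarrow m_c^{\rm op}$ defined only on $H\otimes H'+H'\otimes H$, and satisfying (1) only on $H'\otimes H'\otimes H'$.

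### 1.3. New results

**Theorem A.** *Let $H$ be a strong factorisation bialgebra, and let $H'\subset H$ be a family of subcoalgebras with every $(H_y,H'_y)$ admissible. There are bijections*
$$\{\text{braidings on }H\text{-comodules}\}\cong\{\text{spectral R-matrices}\}\xrightarrow{\ \text{restriction}\ }\{\text{partial R-matrices}\}.$$

The first bijection is formal and needs neither strongness nor admissibility. It contains Latyntsev's criterion in this setting, which is also the case $H'=H$. The second bijection is new.

A *vacuum* is a grouplike section $1$ such that $m(1\otimes1)=1$ and $m=m^{\rm op}$ on $H\otimes1+1\otimes H$. The unit of a unital factorisation bialgebra on the Ran space is a vacuum.

**Corollary.** *Let $H$ be strong, with a vacuum. Suppose each $H_y$ is projective with centreless fibres.*

1. *There is exactly one spectral R-matrix with $r(1\otimes1)=1$.*
2. *The braidings on $H$-comodules correspond bijectively to those on $\mathrm{QCoh}_{\mathcal Y}$.*
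3. *If $\mathcal Y$ is the Ran space of a smooth variety of positive dimension, there is exactly one braiding, and it is symmetric.*

In the remaining theorems $k$ has characteristic zero. The vertex terminology is defined in §4. Vertex bialgebras are not assumed to be local.

**Theorem B.** *Let $H$ be a vertex bialgebra over $k[\hbar]/\hbar^n$, $n\ge1$, with $H/\hbar H$ nondegenerate and centreless. Then $H$ has a spectral R-matrix if and only if its underlying vertex algebra is S-local. The R-matrix is unique, is unitary, and satisfies the Yang–Baxter equation.*

**Theorem C.** *Let $G$ be a connected affine algebraic group with trivial centre. Every vertex bialgebra over $k[\hbar]/\hbar^n$ that deforms $\mathcal O(G[[t]])$ has exactly one spectral R-matrix.*

By uniqueness, both theorems pass to the limit over $k[[\hbar]]$.

**Theorem D.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra with trivial centre. Let $U_\hbar$ be an $\mathbb N$-graded bialgebra, free over $k[\hbar]$, with $U_\hbar/\hbar U_\hbar=U(\mathfrak g[t])$ and $\deg\hbar=\deg t=1$. Let $T$ be a $k[\hbar]$-linear derivation and coderivation of degree $-1$ lifting $d/dt$. Put*
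$$\tau_z=e^{zT},\qquad\Delta_z=(\tau_z\otimes1)\Delta,\qquad\Delta_z^{\rm op}=(\tau_z\otimes1)\Delta^{\rm op}.$$
*There is a unique $R(z)\in1+z^{-1}U_\hbar^{\otimes2}[[z^{-1}]]$ with $(1\otimes\epsilon)R=1$ and $R\Delta_zR^{-1}=\Delta_z^{\rm op}$. It satisfies*
$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},$$
$$R_{21}(-z)R(z)=1,\qquad(\tau_a\otimes\tau_b)R(z)=R(z+a-b).$$

For the Yangian of a semisimple Lie algebra this recovers Drinfeld's R-matrix. Theorem D assumes no semisimplicity, no invariant form, no classical r-matrix and no presentation. Section 7 shows that the hypothesis on the centre cannot be dropped from Theorems B and C.

We work with comodules in the background category $\mathrm{QCoh}$. The comodule form is the one used for vertex quantum groups in [La, §3.3]. Other background categories and lax braidings are not treated. The proofs do not rely on the results of [La].

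## 2. A rigidity theorem for tensor products

Let $\Lambda$ be a Noetherian ring.

**Lemma 2.1.** *Let $E'\subset E$ be a subcoalgebra with $E'$ and $E/E'$ projective, and let $\phi$ be an automorphism of $E$. For a module $N$, let $I_\phi(N)$ consist of the linear maps $h:E\to N$ that vanish on $E'$ and satisfy*
$$h(x_{(1)})\otimes x_{(2)}=h(x_{(2)})\otimes\phi(x_{(1)}).$$
*If $I_\phi(\kappa(\mathfrak p))=0$ for every prime $\mathfrak p$, then $I_\phi$ vanishes on all $\kappa(\mathfrak p)$-vector spaces and on all flat modules.*

*Proof.* For vector spaces, compose $h$ with linear functionals. The functor $I_\phi$ is left exact because $E$ is flat. The ring $\Lambda$ has a finite filtration with quotients $\Lambda/\mathfrak p$. So a flat $N$ has a finite filtration with quotients $N/\mathfrak pN\subset N\otimes\kappa(\mathfrak p)$. ∎

Take $\phi=\mathrm{id}$. We see that admissibility survives base change to any Noetherian ring. We also see that, for an admissible pair, a central functional over $\Lambda$ is determined by its restriction to $C'$.

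If $(C,C')$ and $(D,D')$ are admissible, so is $(C\otimes D,C'\otimes D')$. Indeed, over a residue field let $h$ be central and zero on $C'\otimes D'$. For $d\in D'$, the functional $h(-\otimes d)$ is central and zero on $C'$, hence zero. Then each $h(c\otimes-)$ is central and zero on $D'$, hence zero.

**Theorem 2.2.** *Let $(C,C')$ and $(D,D')$ be admissible. Put $E=C\otimes D$ and $E'=C\otimes D'+C'\otimes D$. Let $f,g:E\to F$ be coalgebra isomorphisms. Every invertible intertwiner $u:f|_{E'}\Rightarrow g|_{E'}$ extends uniquely to an intertwiner $f\Rightarrow g$. The extension is invertible.*

Over any given ring it suffices to prove existence for all $f,g,u$. Indeed, extend $u$ to $r:f\Rightarrow g$ and $u^{-1}$ to $s:g\Rightarrow f$. Both $s*r$ and $r*s$ are central and equal $\epsilon$ on $E'$, so both equal $\epsilon$. If $h:f\Rightarrow g$ vanishes on $E'$, then $s*h$ is central and vanishes on $E'$, so $h=0$.

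From now on we replace $(f,g)$ by $(\mathrm{id},\phi)$, where $\phi=f^{-1}g$.

### 2.1. Proof over an algebraically closed field

Call the field $k$. Recall that the dual of a coalgebra is the algebra of natural linear operators on its finite-dimensional comodules. Its centre is the endomorphism ring of the identity functor.

Lift $u$ to $E^*$, and add to this lift the projection onto its generalised $0$-eigenspace. The result is an invertible lift $v$. Replacing $\phi$ by $v^{-1}*\phi*v$, we may assume
$$\phi|_{E'}=\mathrm{id},\qquad u=\epsilon.$$

Let $\mathcal A,\mathcal A',\mathcal B,\mathcal B'$ be the categories of finite-dimensional right comodules over $C,C',D,D'$. Put $A=C^*$ and $B=D^*$. Let $\Phi$ be corestriction along $\phi$, an exact autoequivalence of $E$-comodules. Then
$$\Phi(M\boxtimes N)=M\boxtimes N\qquad\text{if }M\in\mathcal A'\text{ or }N\in\mathcal B'.\tag{2}$$
For $N\in\mathcal B$, define $P_N:\mathcal A\to\mathcal A$ by letting $P_N(M)$ be $\Phi(M\boxtimes N)$ viewed as a $C$-comodule. This is exact in both variables, and $B$ acts on $P_N$ by natural endomorphisms.

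Call $N$ *good* if there is an isomorphism of functors
$$\theta_N:(-)\otimes N\to P_N$$
that is the identity on $\mathcal A'$. Objects of $\mathcal B'$ are good.

A morphism between finite sums of copies of $\mathrm{Id}_{\mathcal A}$ is determined by its restriction to $\mathcal A'$. Hence $\theta_N$ is unique, commutes with $B$, and is natural in good $N$.

Suppose every $N$ is good. Then $\theta$ is a natural operator on $M\otimes N$, so it is given by some $r\in E^*$. Its colinearity says $r:\mathrm{id}\Rightarrow\phi$. It is the identity in both cases of (2), so $r|_{E'}=\epsilon$. It therefore remains to show that every $N$ is good.

**Step 1: $\Phi$ fixes each simple comodule up to isomorphism.**

Let $\Gamma_C$ be the graph whose vertices are the classes of simple $C$-comodules. Join distinct vertices when there is a nonsplit extension between them in either direction. Every component of $\Gamma_C$ meets $\mathcal A'$. Otherwise, projection onto the corresponding block would be a nonzero central functional vanishing on $C'$. The same holds for $D$.

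The simple $E$-comodules are the products $U\boxtimes V$ of simples. By the Künneth formula for $\mathrm{Ext}^1$, the graph $\Gamma_E$ is the Cartesian product of $\Gamma_C$ and $\Gamma_D$. Its distance function is the sum of the distances in the two factors.

Given $(U,V)$, choose $U_0\in\mathcal A'$ and $V_0\in\mathcal B'$ in the components of $U$ and $V$. By (2), $\Phi$ fixes $\Gamma_C\times\{V_0\}$ and $\{U_0\}\times\Gamma_D$ pointwise. The unique nearest points to $(U,V)$ in these two sets are $(U,V_0)$ and $(U_0,V)$. They determine $(U,V)$, so $\Phi$ fixes it.

**Step 2: every simple $D$-comodule is good.**

Every component of $\Gamma_D$ contains a good vertex. So it suffices to show that a neighbour $W$ of a good vertex $V$ is good. Passing to dual comodules over the co-opposite coalgebras preserves goodness and reverses extensions. We may therefore assume that there is a nonsplit sequence
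$$0\to W\to N\to V\to0.$$

Say that a natural transformation $\mathrm{Id}\to P_W$ *lifts* a vector $w\in W$ if it equals $x\mapsto x\otimes w$ on $\mathcal A'$. Use the same term for $N$ and $V$.

*(a) Every vector of $W$ lifts.* Choose an element of $B$ acting as $1$ on $V$ and as $0$ on $W$. Let $e\in B$ be the projection onto its generalised $1$-eigenspace. By Step 1, all $B$-composition factors of $P_W(M)$ are $W$, and all those of $P_V(M)$ are $V$. Hence
$$(1-e)P_N=P_W,\qquad eP_N\xrightarrow{\sim}P_V.$$
Since $V$ is good, every $n\in eN$ lifts. Therefore $(1-e)bn\in W$ lifts for every $b\in B$. Some such vector is nonzero, since otherwise $eN$ would split the sequence. The vectors that lift form a $B$-submodule of the simple module $W$. This proves (a).

*(b) If $\alpha:\mathrm{Id}\to P_W$ vanishes on a simple comodule, it vanishes on its neighbours.* Take a nonsplit sequence $0\to U'\to M\to U\to0$ with $U,U'$ simple and nonisomorphic.

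Suppose $\alpha_U=0$. Then $\alpha_M$ lands in $P_W(U')$, which is a sum of copies of $U'$. Since $\mathrm{Hom}(M,U')=0$, we get $\alpha_M=0$, and so $\alpha_{U'}=0$.

Suppose $\alpha_{U'}=0$. Then $\alpha_M$ factors through a map $U\to P_W(M)$. The sum of all $A$-submodules of $P_W(M)$ isomorphic to $U$ is $B$-stable and meets $P_W(U')$ trivially. If it were nonzero, it would map isomorphically onto the simple quotient in
$$0\to\Phi(U'\boxtimes W)\to\Phi(M\boxtimes W)\to\Phi(U\boxtimes W)\to0.$$
But this sequence is nonsplit, since $\Phi$ is an equivalence. Hence $\alpha_M=0$ and $\alpha_U=0$. This proves (b).

Now lift a basis of $W$ to $\alpha_1,\dots,\alpha_d$. A nontrivial linear combination of these is nonzero on every simple in $\mathcal A'$. By (b), it is nonzero on every simple $U$. Since $P_W(U)\cong U^d$, the map
$$(\alpha_i):\mathrm{Id}^d\to P_W$$
is an isomorphism on simples. By exactness it is an isomorphism on all of $\mathcal A$. Thus $W$ is good.

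**Step 3: every $N$ is good.**

Consider triples $(F,L,\iota)$ consisting of a linear functor $F:\mathcal A\to\mathcal A$, a finite-dimensional vector space $L$, and an isomorphism $\iota:F|_{\mathcal A'}\cong(-)\otimes L$. They form an abelian category, with kernels and cokernels computed componentwise. By admissibility, the object $\mathbf 1=(\mathrm{Id},k,\mathrm{id})$ has endomorphism ring $k$.

Let $\mathcal F$ be the full subcategory of finite iterated extensions of $\mathbf 1$. It is closed under kernels and cokernels, by Ringel's simplification argument [Ri], which we recall. Let $X\in\mathcal F$ have a subobject $X'\in\mathcal F$ with $X/X'=\mathbf 1$. A map $\mathbf 1\to X$ either lands in $X'$ or splits the projection. By induction, a nonzero such map is a monomorphism with cokernel in $\mathcal F$. For a general map in $\mathcal F$, divide the source by the first copy of $\mathbf 1$ in its filtration, divide the target by the image of that copy, and induct on length.

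The functor $\omega(F,L,\iota)=L$ is exact and faithful on $\mathcal F$. We use the reconstruction theorem [EGNO, Thm. 1.10.1]: an essentially small linear abelian category with an exact faithful functor $\omega$ to finite-dimensional vector spaces is identified by $\omega$ with the finite-dimensional comodules over a coalgebra $Q$, where $Q^*=\mathrm{End}(\omega)$.

By Step 2 and exactness, $\widetilde P_N=(P_N,N,\mathrm{id})$ lies in $\mathcal F$ for every $N$. An element $\xi\in Q^*$ therefore acts on $\omega(\widetilde P_N)=N$, naturally in $N$. This action commutes with $B$, because $B$ acts on $\widetilde P_N$ by morphisms of $\mathcal F$. So $\xi$ defines a central functional on $D$.

On $\mathcal B'$ this functional acts by the scalar $\xi_{\mathbf 1}$. By admissibility of $(D,D')$, it acts by that scalar on every $N$. Thus every line in $\omega(\widetilde P_N)$ is a $Q$-subcomodule. It follows that $\widetilde P_N$ is a direct sum of copies of $\mathbf 1$, which says that $N$ is good. ∎

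### 2.2. Proof over a Noetherian ring

**Fields.** Extend $u$ over an algebraic closure, and compose with a linear retraction onto the ground field. The intertwining equation is linear, so this is an extension over the ground field. The remark after Theorem 2.2 then gives $I_\phi(\kappa(\mathfrak p))=0$ for every prime of a general $\Lambda$.

**Artinian local rings.** Induct on length. Choose a nonzero $\eta$ in the maximal ideal that is killed by the maximal ideal. Lift the extension over $\Lambda/\eta$ to some $v\in E^*$ with $v|_{E'}=u$. This is possible because $E/E'$ is projective. The lift is invertible, and
$$v^{-1}*\phi*v=\mathrm{id}+\eta d,$$
where $d$ is a coderivation of $E$ over the residue field that vanishes on $E'$.

Work over the residue field, with $A=C^*$ and $B=D^*$. The map $\xi\mapsto\xi\circ d$ is a derivation
$$A\otimes B\to\big((C/C')\otimes(D/D')\big)^*.$$
Admissibility says that the Hochschild homology groups $H_0(A,C/C')$ and $H_0(B,D/D')$ have zero duals, so they vanish. By the Künneth formula,
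$$H_1\big(A\otimes B,(C/C')\otimes(D/D')\big)=0.$$
Cohomology with coefficients in a dual bimodule is dual to homology. Hence our derivation is inner.

Since $A\otimes B$ separates the points of $E$, we get $d=\rho*\mathrm{id}-\mathrm{id}*\rho$ for some $\rho$ vanishing on $E'$. Then $v*(\epsilon+\eta\rho)$ is the required extension.

**The general case.** The ring $\Lambda'=\prod_{\mathfrak m}\widehat\Lambda_{\mathfrak m}$, with the product over maximal ideals, is faithfully flat over $\Lambda$. Hence $\Lambda'/\Lambda$ is flat.

The extensions over the rings $\Lambda/\mathfrak m^n$ are compatible by uniqueness. They give a map $r:E\to\Lambda'$ extending $u$. It satisfies the intertwining equation, because projectivity of $E$ makes
$$\Lambda'\otimes E\to\prod_{\mathfrak m,n}E/\mathfrak m^nE$$
injective. The composite $E\to\Lambda'/\Lambda$ lies in $I_\phi(\Lambda'/\Lambda)$, which is zero by Lemma 2.1. So $r$ takes values in $\Lambda$. This proves Theorem 2.2. ∎

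## 3. Proof of Theorem A and its corollary

**The first bijection.** Let $f,g:E\to F$ be coalgebra maps, and let $\beta$ be a linear natural transformation between their corestriction functors. Put $r=\epsilon\circ\beta_E$.

For a comodule $M$, naturality for the maps $E\to M\otimes E$, $x\mapsto v\otimes x$, gives $\beta_{M\otimes E}=1\otimes\beta_E$. Naturality for the coaction $M\to M\otimes E$ then gives
$$\beta_M(v)=v_{(0)}r(v_{(1)}).$$
This formula is $F$-colinear for all $M$ exactly when $r:f\Rightarrow g$. Composition corresponds to convolution. So invertibility corresponds to invertibility, and the hexagon identities correspond to (1).

**The second bijection.** By Theorem 2.2, a partial R-matrix extends uniquely to invertible intertwiners $r_c:m_c\Rightarrow m_c^{\rm op}$. Uniqueness makes them compatible with base change. We must prove (1).

Fix a point of the triple correspondence, with product
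$$m^{123}:H_{y_1}\otimes H_{y_2}\otimes H_{y_3}\xrightarrow{\sim}H_y.$$
Use $\sigma$ to move the third input past the second, and then past the first. This gives products $m^{132}$ and $m^{312}$, which we regard as maps from the same source. We have
$$r_{23}:m^{123}\Rightarrow m^{132},\qquad r_{13}:m^{132}\Rightarrow m^{312}.$$
By the hexagon identity for $\mathcal Y$ and associativity, $m^{312}=m^{\rm op}\circ(m\otimes1)$. So $r\circ(m\otimes1)$ is also an intertwiner $m^{123}\Rightarrow m^{312}$. Consequently
$$(r_{13}*r_{23})^{-1}*\big(r\circ(m\otimes1)\big)$$
is central. It equals $\epsilon$ on $H'\otimes H'\otimes H'$, and hence everywhere. The second identity follows in the same way from $m^{123}\Rightarrow m^{213}\Rightarrow m^{231}$. ∎

**The corollary.** Take $H'=\mathcal O\cdot1$. Since $m=m^{\rm op}$ on $H\otimes1+1\otimes H$, a partial R-matrix is central on both summands. It therefore equals $\lambda\epsilon$ for an invertible function $\lambda$ on $\mathcal Y_2$. Condition (1) says that $\lambda$ is multiplicative in each input. Such functions are exactly the spectral R-matrices of the trivial bialgebra $\mathcal O$. This proves (1) and (2) of the corollary.

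On $\mathrm{Ran}\,X$, the function $\lambda$ is a compatible family of functions $\lambda_{I,J}$ on the disjoint loci in $X^I\times X^J$. Multiplicativity gives
$$\lambda_{I,J}=\prod_{i,j}\lambda_{1,1}(x_i,y_j)$$
where all the points are distinct, and hence everywhere by density. Restricting $\lambda_{2,1}$ to $x_1=x_2$ gives $\lambda_{1,1}=\lambda_{1,1}^2$. So $\lambda=1$.

Finally, $r_{21}*r$ is a self-intertwiner of $m$ with value $1$ on $1\otimes1$. It equals $\epsilon$, so the braiding is symmetric. ∎

## 4. Vertex bialgebras

From now on $\operatorname{char}k=0$. Put $k_n=k[\hbar]/\hbar^n$ and $K=k_n((z))$.

A *vertex algebra* here means a nonlocal vertex algebra [Li] on a free $k_n$-module $H$. It has a product $Y(a,z)b\in H((z))$ and a vacuum $1$, with $Y(1,z)=\mathrm{id}$ and $Y(a,z)1\in a+zH[[z]]$. It is weakly associative: for $l$ sufficiently large,
$$(u+z)^lY(a,u+z)Y(b,z)c=(u+z)^lY(Y(a,u)b,z)c.$$
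There is then a translation operator $T$ with $Y(a,z)1=e^{zT}a$ and $[T,Y(a,z)]=Y(Ta,z)=\partial_zY(a,z)$. A *vertex bialgebra* also has a coalgebra structure for which $\Delta$ and $\epsilon$ are homomorphisms.

Put $E=H\otimes H\otimes K$ and $E'=(H\otimes1+1\otimes H)\otimes K$. Define $K$-linear maps $E\to H((z))$ by
$$m(a\otimes b)=Y(a,z)b,\qquad m^{\rm op}(a\otimes b)=e^{zT}Y(b,-z)a.$$
Both respect coproducts and counits, and they agree on $E'$.

Call $H$ *nondegenerate* if $m$ is injective. This is implied by nondegeneracy in the sense of [EK5]. Call $H$ *S-local* if $m$ and $m^{\rm op}$ have the same image. This is the skew-symmetry form of the S-locality of [Li].

A *spectral R-matrix* is an invertible $r\in\mathrm{Hom}_K(E,K)$ with $r:m\Rightarrow m^{\rm op}$ and $r|_{E'}=\epsilon$, such that in $K((u))$
$$\begin{aligned}r(Y(a,u)b,c;z)&=r(a,c_{(1)};z+u)\,r(b,c_{(2)};z),\\ r(a,Y(b,u)c;z)&=r(a_{(1)},c;z)\,r(a_{(2)},b;z-u).\end{aligned}\tag{3}$$
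Inserting the vacuum in (3) gives translation covariance: $r(Ta,b)=\partial_zr(a,b)=-r(a,Tb)$. We call $r$ *unitary* if $r_{21}(-z)*r(z)=\epsilon$.

### Proof of Theorem B

If $r$ exists, then $m^{\rm op}=r*m*r^{-1}$ is the composite of $m$ with an automorphism of $E$. So $H$ is S-local. We prove the converse and the remaining assertions.

**Injectivity.** For $k$-vector spaces $V$ and $W$, the map
$$V((u))\otimes_{k((u))}W((u))\to(V\otimes W)((u))$$
is injective. Indeed, finitely many independent elements of $V((u))$ remain independent after projecting $V$ to a suitable finite-dimensional quotient, and for finite-dimensional $V$ the map is bijective.

Together with nondegeneracy, this shows that the following maps are injective modulo $\hbar$:

- $m$ and $m^{\rm op}$;
- $m\otimes m:E\otimes_KE\to(H\otimes H)((z))$;
- the two maps $H^{\otimes3}\otimes K((u))\to H((z))((u))$ given by
$$Y(Y(a,u)b,z)c\qquad\text{and}\qquad Y(a,z)Y(b,u)c.\tag{4}$$

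All the modules involved are free over $k_n$, so the maps themselves are injective.

**The intertwiner.** By S-locality, $\phi=m^{-1}m^{\rm op}$ is a linear automorphism of $E$. It is a coalgebra map because $m\otimes m$ is injective. It is the identity on $E'$.

The pair $(H\otimes K,K\cdot1)$ is admissible over $K$. So Theorem 2.2 gives a unique $r:\mathrm{id}\Rightarrow\phi$ with $r|_{E'}=\epsilon$, and $r$ is invertible. Equivalently, $r$ is the unique such intertwiner $m\Rightarrow m^{\rm op}$.

In the intertwining equation, exchange the arguments, replace $z$ by $-z$, and apply $e^{zT}$. This gives $r_{21}(-z):m^{\rm op}\Rightarrow m$. Thus $r_{21}(-z)*r(z)$ is central with value $1$ on the vacuum, and unitarity follows.

**The hexagons.** Put
$$\mathcal H=H[[x_1,x_2,x_3]]\big[(x_i-x_j)^{-1}:i<j\big].$$
Laurent expansion along any divisor $x_i=x_j$ is injective on $\mathcal H$.

The two sides of the weak associativity identity lie in $H((u))((z))$ and $H((z))((u))$, so both lie in $H[[u,z]][u^{-1},z^{-1}]$. Hence there is an element $\mu(a,b,c)\in\mathcal H$ with expansions
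$$\begin{aligned}&e^{x_3T}Y(Y(a,x_1-x_2)b,x_2-x_3)c&&\text{along }x_1=x_2,\\ &e^{x_3T}Y(a,x_1-x_3)Y(b,x_2-x_3)c&&\text{along }x_2=x_3.\end{aligned}$$
Let $\mu^{ijl}:H^{\otimes3}\to\mathcal H$ be obtained by taking the arguments and their variables in the order $i,j,l$.

Exchange two adjacent indices $i,j$ and expand along $x_i=x_j$. By the identities for $T$, the effect is to replace the inner product $m$, evaluated at $x_i-x_j$, by $m^{\rm op}$. So $r_{ij}(x_i-x_j)$ intertwines the two orderings. By injectivity of expansion, this identity holds in $\mathcal H$. In particular,
$$r_{13}*r_{23}:\mu^{123}\Rightarrow\mu^{312}.$$

Set $(x_1,x_2,x_3)=(z+u,z,0)$ and expand in $u$. Then $\mu^{123}$ and $\mu^{312}$ become $m(Y(a,u)b\otimes c)$ and $m^{\rm op}(Y(a,u)b\otimes c)$. The functional $r(Y(a,u)b,c;z)$ intertwines these same two maps, since $Y$ respects the coproduct.

The first map in (4) is injective, so the ratio of these two intertwiners is a central functional on $H^{\otimes3}\otimes K((u))$. It has value $1$ on $1\otimes1\otimes1$, so it equals $\epsilon$. This proves the first identity in (3).

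The second follows in the same way from $r_{13}*r_{12}:\mu^{123}\Rightarrow\mu^{231}$, with $(x_1,x_2,x_3)=(z,u,0)$.

Finally, $r_{12}*r_{13}*r_{23}$ and $r_{23}*r_{13}*r_{12}$ both intertwine $\mu^{123}$ with $\mu^{321}$. The same argument shows that they are equal. This is the Yang–Baxter equation. ∎

## 5. Jet groups

For deformations of jet groups, S-locality also comes for free. The reason is the following vanishing result.

**Lemma 5.1.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field $F$, and let $0\ne z\in F$. Let $P$ be a $\mathfrak g[t]$-module with $P=\mathfrak g[t]P$, in which each vector is killed by some $t^n\mathfrak g[t]$. Let $xp(t)$ act on $Q=P\otimes P$ as*
$$xp(t+z)\otimes1+1\otimes xp(t).$$
*Then $H^1(\mathfrak g[t],Q^*)=0$.*

*Proof.* Put $\mathfrak a=\mathfrak g[t]$ and $\mathfrak a_n=t^n(t-z)^n\mathfrak a$. By the Chinese remainder theorem,
$$\widehat{\mathfrak a}=\varprojlim\mathfrak a/\mathfrak a_n\cong\mathfrak g[[t]]\oplus\mathfrak g[[t]],$$
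and the summands act on the two factors of $Q$. In particular $Q=\mathfrak aQ$.

A cocycle $\delta$ satisfies
$$\delta([x,y])(v)=\delta(x)(yv)-\delta(y)(xv).$$
Write $v=\sum y_iv_i$, and choose $n$ such that $\mathfrak a_n$ kills every $v_i$. Then $\delta([\mathfrak a_n,\mathfrak a_n])(v_i)=0$. For $x\in\mathfrak a_{2n}$ we have $[x,y_i]\in[\mathfrak a_n,\mathfrak a_n]$, so
$$\delta(x)(v)=\sum_i\delta([x,y_i])(v_i)=0.$$
Thus $\delta$ extends by continuity to a cocycle on $\widehat{\mathfrak a}$. Since $H_0(\mathfrak g[[t]],P)=0$, the Künneth formula gives
$$H^1(\widehat{\mathfrak a},Q^*)=H_1(\widehat{\mathfrak a},Q)^*=0.\qquad∎$$

Let $G$ be a connected affine algebraic group with Lie algebra $\mathfrak g$, and put $J=\mathcal O(G[[t]])$. For $\psi\in\mathcal O(G)$, write $\psi(g(t))=\sum_j\psi_j(g)t^j$. The vertex structure on $J$ is
$$Y(a,z)b=(e^{zT}a)b,\qquad T\psi_j=(j+1)\psi_{j+1}.$$
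Here $m=m^{\rm op}$, and we call this map $m_0$.

Since $G$ is connected and the characteristic is zero, $U(\mathfrak g[t])\subset J^*$ separates the points of $J$. Put $F=k((z))$. Elements of $U(\mathfrak g\otimes F[t])$ define functionals $J((z))\to F$. Composition with $m_0$ is an algebra homomorphism, and evaluation on the generators $\psi_j$ gives
$$(xp(t))\circ m_0=xp(t+z)\otimes\epsilon+\epsilon\otimes xp(t).\tag{5}$$

**Lemma 5.2.** *The vertex algebra $J$ is nondegenerate. If $G$ has trivial centre, then $\mathfrak g[t]\cdot J=\ker\epsilon$ for the conjugation action. In that case $J$ is centreless.*

*Proof.* Suppose $m_0(v)=0$, where $v$ involves only jets modulo $t^n$. By (5) and the Chinese remainder theorem, $v$ is killed by all of $U(\mathfrak g\otimes F[t]/t^n)^{\otimes2}$. So $v=0$.

Under conjugation, $xt^n$ acts as the derivation $\psi_j\mapsto(x\cdot\psi)_{j-n}$, where terms with negative index are zero. Given $a\in J$, choose $n$ so large that $xt^n$ kills $a$. Then
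$$(xt^n)\cdot(a\psi_{n+j})=a\,(x\cdot\psi)_j.$$
So $\mathfrak g[t]\cdot J$ contains the ideal generated by all the $(x\cdot\psi)_j$.

The functions $x\cdot\psi$ cut out the group scheme $\ker\mathrm{Ad}=Z(G)$. When this is trivial, their coefficients generate $\ker\epsilon$. The reverse inclusion holds because conjugation fixes the identity. Finally, every central functional kills $\mathfrak g[t]\cdot J$. ∎

### Proof of Theorem C

By Lemma 5.2 and Theorem B, it suffices to find an invertible intertwiner $m\Rightarrow m^{\rm op}$ equal to $\epsilon$ on $E'$. We induct on $n$. For $n=1$, take $\epsilon$.

For $n>1$, lift such an intertwiner modulo $\hbar^{n-1}$ to a functional $v$ with $v|_{E'}=\epsilon$. Write
$$m^{\rm op}-v*m*v^{-1}=\hbar^{n-1}d.$$
The map $d:J\otimes J\otimes F\to J((z))$ vanishes on $J\otimes1+1\otimes J$. Both terms on the left respect coproducts, so
$$\Delta d=(d\otimes m_0+m_0\otimes d)\Delta.$$
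Thus $\xi\mapsto\xi\circ d$ is a derivation of $U(\mathfrak g\otimes F[t])$ along the homomorphism $\xi\mapsto\xi\circ m_0$. Its values lie in $(P\otimes_FP)^*$, where $P=(J/k1)\otimes F$.

By (5) and Lemma 5.2, Lemma 5.1 applies to its restriction to $\mathfrak g\otimes F[t]$. So the derivation is inner. Since $U(\mathfrak g[t])$ separates points, we obtain
$$d=\rho*m_0-m_0*\rho,\qquad\rho\in(P\otimes_FP)^*.$$
Then $(\epsilon+\hbar^{n-1}\rho)*v$ is the required intertwiner. ∎

## 6. Proof of Theorem D

As in Drinfeld's approach to the Yangian, we solve the intertwining equation cohomologically. The new input is Lemma 5.1.

Put $U=U(\mathfrak g[t])$ and $U_+=\ker\epsilon$. Fix a basis $x_\alpha$ of $\mathfrak g$. Symmetrisation identifies the adjoint module $U_+$ with $\bigoplus_{p\ge1}S^p$, where $S^p=\mathrm{Sym}^p(\mathfrak g[t])$. Each $S^p$ is graded by $t$-degree, with finite-dimensional pieces. We use the following fact.

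> $(*)$ If $s\in U_+$ has degree less than $N$ and commutes with every $x_\alpha t^N$, then $s=0$.

This is the usual argument for triviality of the centre of $U$; compare [MNO]. In the symmetric algebra,
$$\mathrm{ad}(xt^N)s=\sum_{i,\alpha}[x,x_\alpha]t^{N+i}\,\frac{\partial s}{\partial(x_\alpha t^i)}.$$
The variables in $\mathfrak gt^{N+i}$ do not occur in $s$. So if this vanishes for all $x$, each tensor $\sum_\alpha x_\alpha\otimes\partial s/\partial(x_\alpha t^i)$ has its first factor in the centre of $\mathfrak g$. All partial derivatives of $s$ then vanish, and $s=0$.

**Lemma 6.1.** *Let $xp(t)$ act on $M=\prod_j(U_+\otimes U_+)_j$ by commutator with $xp(t+1)\otimes1+1\otimes xp(t)$. Then $H^1(\mathfrak g[t],M)=0$.*

*Proof.* Let $P$ be the direct sum of the graded duals of the $S^p$, $p\ge1$. By $(*)$, $P^*$ has no invariants, so $P=\mathfrak g[t]P$. We have $M\subset(P\otimes P)^*$. By Lemma 5.1, a cocycle $\delta$ with values in $M$ is the coboundary of a family
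$$\rho=(\rho_{pq}),\qquad\rho_{pq}\in\prod_j(S^p\otimes S^q)_j.$$
To show $\rho\in M$, we must show that for each $N$ only finitely many $\rho_{pq}$ have a term of degree less than $N$. Put
$$y_\alpha=x_\alpha t^N(1-t)^{N+1}.\tag{6}$$
This acts as $1\otimes\mathrm{ad}(x_\alpha t^N)$, plus terms that raise degree by more than $N$.

Suppose the lowest term of $\rho_{pq}$ has degree less than $N$. By $(*)$, some $\delta(y_\alpha)$ has a nonzero $(p,q)$-component of degree less than $2N$. The finitely many elements $\delta(y_\alpha)$ lie in $M$, so this happens for only finitely many $(p,q)$. ∎

Give $z$ degree $1$. A homogeneous series of degree $d$ has the form $\sum_ja_jz^{d-j}$ with $\deg a_j=j$. Setting $z=1$ identifies these series with the product of the graded pieces, compatibly with multiplication.

**Existence.** Suppose $R$ is homogeneous of degree $0$, is congruent to $1$ modulo $\hbar$, and is sent to $1$ by the counit in either factor. Suppose also that
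$$\Delta_z^{\rm op}-R\Delta_zR^{-1}=\hbar^nd.$$
For $n=1$ we may take $R=1$.

Modulo $\hbar$, the map $d$ is a derivation $U\to(U_+\otimes U_+)((z^{-1}))$ along $\Delta_z$, homogeneous of degree $-n$. Set $z=1$, apply Lemma 6.1, and restore $z$. We obtain
$$d\equiv[\rho,\Delta_z(-)]\pmod\hbar,$$
with $\rho$ homogeneous of degree $-n$. Lift $\rho$ to a homogeneous series with coefficients in $(\ker\epsilon)^{\otimes2}\subset U_\hbar^{\otimes2}$. Then $(1+\hbar^n\rho)R$ satisfies the same conditions with $n+1$ in place of $n$.

Since $\rho=O(z^{-n})$, this process converges. Its limit $R$ solves the intertwining equation and is sent to $1$ by both counits.

**A uniqueness principle.** Let $w\in U_\hbar^{\otimes s}((z^{-1}))$ be killed by the counit in the last factor. Suppose that $w$ commutes with the image of $(\tau_z^{\otimes(s-1)}\otimes1)\Delta^{(s)}$, where $\Delta^{(s)}$ is the coproduct iterated into $s$ factors. We claim that $w=0$.

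Otherwise, pass to a nonzero homogeneous component, divide by the largest possible power of $\hbar$, reduce modulo $\hbar$, and set $z=1$. Choose $N$ greater than the lowest degree that occurs, and act by the elements (6). The lowest term lies in $U^{\otimes(s-1)}\otimes U_+$ and is killed by every $\mathrm{ad}(x_\alpha t^N)$ in the last factor. This contradicts $(*)$.

**The remaining assertions.** Each follows from this principle.

- If $R'$ is a second solution, apply it to $R^{-1}R'-1$.
- Flip the intertwining equation, replace $z$ by $-z$, and evaluate it on $\tau_za$. This shows that $R_{21}(-z)$ conjugates $\Delta_z^{\rm op}$ to $\Delta_z$. Apply the principle to $R_{21}(-z)R(z)-1$.
- Both $(\Delta\otimes1)R$ and $R_{13}R_{23}$ conjugate $\tau_za_{(1)}\otimes\tau_za_{(2)}\otimes a_{(3)}$ to $\tau_za_{(2)}\otimes\tau_za_{(3)}\otimes a_{(1)}$. So they are equal. The formula for $(1\otimes\Delta)R$ follows from this and unitarity.
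- Let $\partial$ be $T\otimes1-\partial_z$ or $T\otimes1+1\otimes T$. The first kills $\Delta_z(a)$ and $\Delta_z^{\rm op}(a)$. The second replaces $a$ by $Ta$ in both. So $R^{-1}\partial R$ commutes with $\Delta_z(U_\hbar)$, and the principle gives $\partial R=0$. These two equations give the translation formula. ∎

## 7. The hypothesis on the centre is needed

**Uniqueness fails for every group with nontrivial centre.** Let $k$ be algebraically closed, and let $G$ be connected with $Z(G)\ne1$. Then $Z(G)$ contains a subgroup $Z_0$ isomorphic to $\mu_p$ or $\mathbb G_a$. The Hopf algebra $\mathcal O(Z_0)$ has a nontrivial invertible bicharacter $\chi$. Take $\chi(x^i,x^j)=\zeta^{ij}$, with $\zeta$ a primitive $p$-th root of unity, in the first case, and $\chi(x^i,x^j)=i!\,\delta_{ij}$ in the second.

Let $\pi:J\to\mathcal O(Z_0)$ be restriction to constant loops. Then $\chi\circ(\pi\otimes\pi)$ is central, and it satisfies (3) because $\pi T=0$. So it is a spectral R-matrix different from $\epsilon$. Thus, over an algebraically closed field, the conclusion of Theorem C holds *if and only if* $Z(G)=1$.

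**Existence can fail too.** Let $H=\mathcal O(\mathbb G_a[[t]])=k[x_0,x_1,\dots]$, with primitive generators scaled so that $Tx_i=x_{i+1}$. The derivation $\partial=\partial/\partial x_0$ is locally nilpotent and commutes with $T$. Hence
$$a\star b=\sum_{j\ge0}\frac{T^ja\cdot\partial^jb}{j!}$$
is an associative product for which $T$ is a derivation.

The operator $T$ is a coderivation, and $\Delta\partial=(\partial\otimes1)\Delta=(1\otimes\partial)\Delta$. So $T\otimes\partial$ is a coderivation of $H\otimes H$. It follows that $Y(a,z)b=(e^{zT}a)\star b$ defines a vertex bialgebra. We have
$$m=m_0\circ e^{T\otimes\partial},\qquad m^{\rm op}=m_0\circ e^{\partial\otimes T},$$
so it is nondegenerate and S-local.

Since $H$ is cocommutative, an invertible intertwiner would force $m=m^{\rm op}$. But $x_1\star x_0-x_0\star x_1=x_2\ne0$. So this vertex bialgebra satisfies every hypothesis of Theorem B except centrelessness, is S-local, and has no spectral R-matrix.
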